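\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}

\title{Pinching holomorphic correspondences without hyperbolicity:\\
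a proof of the Bullett--Ha\"issinsky conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the Bullett--Harvey mating of $z^2+c$ with a Kleinian representation of $C_2*C_3$. We prove that the pinching deformation of $f$ of rational slope $p/q$ converges for every $c$ in the Mandelbrot set outside the $(1-p/q)$-limb. Hence every such polynomial can be mated with the circle-packing representation $r_{p/2q}$. Bullett and Ha\"issinsky conjectured this and proved it for $c=0$. No hypothesis on recurrence, hyperbolicity, local connectivity or area is needed.
\end{abstract}

\section{Introduction}

Let $P_c(z)=z^2+c$ and let $\cM$ be the Mandelbrot set. For rational $\varrho\notin\Z$, let $\cM_\varrho$ be the limb of rotation number $\varrho$ mod $1$, root included. For $\varrho\in\Z$ put $\cM_\varrho=\emptyset$.

Fix a faithful discrete representation $r_*$ of $C_2*C_3$ with connected ordinary set. For each $c\in\cM$, Bullett and Harvey \cite{BHa} constructed a mating $f$ of $P_c$ with $r_*$. It lies in the Bullett--Penrose family \cite{BP} of correspondences $z\mapsto w$,
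\begin{equation}\label{family}
\Big(\frac{az+1}{z+1}\Big)^2+\Big(\frac{az+1}{z+1}\Big)\Big(\frac{aw-1}{w-1}\Big)+\Big(\frac{aw-1}{w-1}\Big)^2=3k .
\end{equation}
To each rational $p/q$ in lowest terms, Bullett and Ha\"issinsky \cite{BH} attach an arc $\gamma_{p/q}$. Pinching its grand orbit corresponds to deforming $r_*$ to a cusp representation $r_{p/2q}$. The representation $r_0$ is $PSL_2(\Z)$, and for $q\ge2$ the limit set of $r_{p/2q}$ is a circle packing.

We use their definitions. A \emph{convergent pinching deformation} is a family $(h_t)_{0\le t<1}$ of quasiconformal maps with three properties: the correspondences $f_t=h_tfh_t^{-1}$ are holomorphic; $(h_t,f_t)$ converges uniformly to a pair $(h,f_1)$ as $t\to1$; and the non-trivial fibres of $h$ are exactly the components of the grand orbit of $\gamma_{p/q}$, endpoints included. A \emph{mating of $P_c$ with $r_{p/2q}$} is a holomorphic correspondence which is topologically conjugate to $f$ with these components collapsed, and in which the stabiliser of each of the $q$ principal components acts conformally as $PSL_2(\Z)$ acts on the upper half-plane. (This is the definition in \cite[\S3.2]{BH}, with $P_c$ in place of $P_0$. Principal components are recalled in Section~\ref{sec:end}.)

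\subsection*{Previous results}

Bullett and Ha\"issinsky proved convergence to a mating in two cases.
\begin{itemize}
\item $p/q=0$, provided that $P_c$ is weakly hyperbolic and that its critical point, if recurrent, does not accumulate on the $\beta$-fixed point \cite[Theorem 2]{BH}.
\item $p/q$ arbitrary and $c=0$ \cite[Theorem 3]{BH}.
\end{itemize}
Their Conjecture 2 states that \eqref{family} contains a mating of $P_c$ with $r_{p/2q}$ for every $c\in\cM\setminus\cM_{1-p/q}$.

For $p/q=0$ the existence of the mating has since been settled without pinching. It follows from the work of Bullett and Lomonaco \cite{BL1,BL2} on parabolic quadratic maps, combined with that of Petersen and Roesch \cite{PR}. Bullett, Lomonaco, Lyubich and Mukherjee \cite{BLLM} extended the parabolic statement to Hecke groups. These results concern only the Fuchsian cusp, and do not show that the pinching path converges.

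Ratis Laude \cite{RL} studies the dependence of Bullett--Harvey matings on parameters. Luo, Mj and Mukherjee \cite{LMM} prove precompactness of Bers slices in other families of correspondences, for polynomials in the principal hyperbolic component. For rational maps, the pinching theorems of Ha\"issinsky--Tan \cite{HT} and Cui--Tan \cite{CT} assume weak hyperbolicity or geometric finiteness. The related problem of mating with the basilica has been treated by puzzle methods \cite{AY,Du}. See \cite{LM} for a recent survey. To my knowledge, Conjecture 2 has remained open for every $q\ge2$, and convergence for all $c$ has remained open even for $p/q=0$.

\subsection*{The new result}

\begin{main}
Let $p/q\in\mathbb Q$ and $c\in\cM$. The mating $f$ of $P_c$ with $r_*$ admits a convergent pinching deformation for $\gamma_{p/q}$ if and only if $c\notin\cM_{1-p/q}$.

In that case every pinching path of \S\ref{sec:path} converges. The limit $h$ is conformal on the interior of both copies of the filled Julia set. The limit $f_1$ is M\"obius conjugate to a member of \eqref{family}, and is a mating of $P_c$ with $r_{p/2q}$.
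\end{main}

The ``only if'' part is elementary and was noted in \cite{BH}. The rest proves Conjecture 2 of \cite{BH} in full, and removes both hypotheses from their Theorem 2. It covers Cremer, Siegel and infinitely renormalisable polynomials, including those whose Julia sets have positive area or are not locally connected.

\subsection*{Method}

We construct many continuous functions of finite Dirichlet energy that are locally constant on the support of the deformation. Their energy does not change along the path. Flattening a function on each strip of the support creates jumps at the tips of the strips. The main new step, Proposition~\ref{psi}, cancels all these jumps using copies of one function, which is obtained from a Neumann series.

The plan of proving equicontinuity, identifying the fibres and then proving uniqueness comes from \cite{HT,BH}. So does the use of bounded-degree pullbacks, which we need in one of our two cases. The uniqueness proof uses ideas of Schramm \cite{Sc}, Heinonen--Koskela \cite{HK} and Ha\"issinsky \cite{Ha}. We quote theorems of Yoccoz, McMullen and Dudko--Lyubich, stated in Section~\ref{sec:dich}. The last of these is needed only when $P_c$ has an irrationally neutral cycle.

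Distances are Euclidean unless stated otherwise, and $C$ denotes a constant that may change from line to line.

\section{Strips and the pinching path}

\subsection{The setting}

We recall the following from \cite[\S\S2.2, 2.3, 3.1, 3.3]{BH}. We have $f=J\circ\Cov_0^Q$, where $J$ is a M\"obius involution, $Q(z)=z^3-3z$, and $\Cov_0^Q$ is the correspondence $(Q(z)-Q(w))/(z-w)=0$. The sphere is the disjoint union of a domain $\Omega$ and continua $\Lambda_-$ and $\Lambda_+=J\Lambda_-$. Put $\Lambda=\Lambda_-\cup\Lambda_+$.

A branch of $f$ is a quadratic-like map $F:V_-\to U_-$, with filled Julia set $\Lambda_-$, hybrid conjugate to $P_c$. We take $U_-$ so small that $U_-$ and $U_+=JU_-$ have disjoint closures in $\C$. We extend $F$ to $V_+=JV_-$ as $JFJ$, and put $V=V_-\cup V_+$.

The grand orbit space $\Sigma=\Omega/f$ is a hyperbolic orbifold, a sphere with cone points of orders $2,2,2,3$. The projection $\pi:\Omega\to\Sigma$ is invariant under $F$, $J$ and $\Cov_0^Q$. It has the form $\DD/\Gamma_1\to\DD/\Gamma$ for Fuchsian groups $\Gamma_1\subset\Gamma$ that do not depend on $c$. The point $\infty\in\Omega$ lies over the cone point of order $3$, and $J\infty\ne\infty$.

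The arc $\gamma_{p/q}$ is a lift of a simple geodesic arc $\delta\subset\Sigma$ joining two cone points of order $2$. Let $R=\pi^{-1}(\delta)$, and let $N$ be the preimage of a thin open metric neighbourhood of $\delta$. Then $N$ is bounded in $\C$. Its components are called \emph{strips}, and they have the following properties.

\begin{itemize}
\item[(S1)] Each strip has a conformal coordinate $w=x+iy$, $|y|<2$, in which $R=\{y=0\}$. It is defined up to sign and real translation, and $|y|$ factors through $\pi$. Some strips are \emph{folded}, meaning that $w$ is identified with $-w$. These have one end, and the others have two. The closed strips $\{|y|\le2\}$ are disjoint and locally finite in $\Omega$.
\item[(S2)] Exactly $q$ strips, the \emph{main} ones, run from $\Lambda_-$ to $\Lambda_+$. Their ends at $\Lambda_-$ are permuted cyclically by $F$. The external angles of these ends form the cycle of the doubling map with rotation number $1-p/q$.
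\item[(S3)] Every other end is mapped to a main end by some $F^n$. The least such $n\ge1$ is its \emph{generation}. If a non-main strip has two ends, they lie at the same component of $\Lambda$ and have the same generation $n$. For $n\ge2$ their images are the two ends of one strip.
\end{itemize}

The rotation number in (S2) is $\pm p/q$ mod $1$, depending on the orientation used to measure slopes. We use the orientation that matches the statement of Conjecture 2 in \cite{BH}. The other choice only replaces $p$ by $-p$.

By local finiteness, only finitely many strips fail to have closure in $V$. Call them \emph{terminal}. Every other strip is mapped conformally by $F$ onto a strip, and eventually onto a terminal one. We fix $w$ on the terminal strips and pull it back to the others. Each end then lies in a definite \emph{half-strip}, $\{x>0\}$ or $\{x<0\}$.

\subsection{The path}\label{sec:path}

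Let $Y=\{|y|\le1\}\subset N$. Choose measurable functions $\lambda_t$ on $(0,1]$, for $0\le t\le1$, with a common positive lower bound and such that:
\begin{itemize}
\item $\lambda_0=1$, each $\lambda_t$ with $t<1$ is bounded, and $\int_0^1\lambda_1=\infty$;
\item for every $\eps>0$ we have $\lambda_t=\lambda_1$ on $[\eps,1]$ when $t$ is close to $1$.
\end{itemize}
An example is $\lambda_t(y)=\min\{1/y,1/(1-t)\}$. Let $\sigma_t$ be the conformal structure given by $dx^2+\lambda_t(|y|)^2dy^2$ on $Y$, and standard elsewhere. This is the deformation of \cite[\S3.4]{BH}. It is invariant under $F$, $J$ and $\Cov_0^Q$. For $t<1$ let $h_t$ be the quasiconformal map that integrates $\sigma_t$ and fixes three chosen points of $\Omega\setminus R$, one of which is $\infty$.

Let $\cD$ be the Banach space of real continuous functions in $W^{1,2}(\Ch)$, with norm
\[
\|u\|=\sup|u|+\cE(u)^{1/2},\qquad \cE(u)=\int|\nabla u|^2 .
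\]
Put
\[
\cE_t(u)=\int_{\Ch\setminus Y}|\nabla u|^2+\int_Y(\lambda_tu_x^2+\lambda_t^{-1}u_y^2)\,dx\,dy .
\]
Then $\cE_t(u)=\cE(u\circ h_t^{-1})$ for $t<1$. A bounded function on $\Ch$ is \emph{flat} if it is constant on each component of $Y$. A flat $u\in\cD$ has $\cE_t(u)=\cE(u)$ for all $t$.

\subsection{Tips and clusters}

\begin{lemma}\label{tips}
Every end converges to a point of $\Lambda$, called its \emph{tip}. The tips of the main ends at $\Lambda_-$ form a repelling or parabolic cycle $X$. If $c\in\cM_{1-p/q}$, then $X$ is a single point. Otherwise:
\begin{itemize}
\item[(a)] $X$ has $q$ points, and only main ends land on $X$;
\item[(b)] two ends of one strip have distinct tips, at most two ends share a tip, and each strip has at most one shared tip. A shared tip has a critical point of $F$ in its orbit.
\end{itemize}
\end{lemma}

\begin{proof}
On a main end, $F^q$ acts as a translation in $w$. Transport the end to the plane of $P_c$. In logarithmic B\"ottcher coordinates the inverse of this translation is a linear contraction. So the end stays within bounded hyperbolic distance of a periodic ray, and lands where that ray lands. The other ends are preimages of main ends, so they land too.

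Label the $q$ rays by $\Z/q$ in cyclic order. Landing together is a translation-invariant equivalence relation with unlinked classes. Distinct cosets of a proper non-trivial subgroup are linked. So the rays land either at $q$ distinct points or all at one point. For $q\ge2$ the latter happens exactly when $c\in\cM_{1-p/q}$ \cite{Mi2}. Since $F$ is locally injective along $X$, (S3) shows that no other end lands on $X$.

Hence a tip of generation $n$ has preperiod exactly $n$, and the ends of generation $1$ have distinct tips. By (S3), the two tips of a strip of generation $n$ have distinct images under $F^j$ for $0\le j<n$. The number of ends at such a tip is the local degree of $F^n$ there. It is $2$ if the orbit contains a critical point, and $1$ otherwise. If both tips of a strip were precritical, they would reach the critical point at the same time $j<n$, which is impossible.
\end{proof}

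\emph{From now until Section~\ref{sec:end}, assume $c\notin\cM_{1-p/q}$.}

A \emph{cluster} $K$ is either a strip with no shared tip, or the union of two strips with a common tip. Put $d_K=\diam K$, $Y_K=Y\cap K$ and $R_K=\ov{R\cap K}$. The sets $\ov K$ are pairwise disjoint. Each of $\ov K$ and $\ov{Y_K}$ is a closed disc, or two closed discs touching at a point. Each $R_K$ is an arc. A \emph{block} is a set $\ov K$, or a point lying in no $\ov K$.

Fix $a_0\in X$, and let $K_0$ be the main strip that lands at $a_0$ as $x\to+\infty$. If $X$ is repelling, $|z-a_0|$ decays exponentially in $x$ on this end. If $X$ is parabolic, then $(F^q)'(a_0)=1$, and there is one attracting petal because $P_c$ has one critical point. The repelling Fatou coordinate then gives
\begin{equation}\label{parab}
|z-a_0|\asymp x^{-1},\qquad |dz/dw|=O(x^{-2}).
\end{equation}

\section{A dichotomy}\label{sec:dich}

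Let $\cP\subset\Lambda$ be the closure of the orbits of the two critical points of $F$, these points included. We distinguish two cases.
\begin{center}
\textbf{Case A:} $\cP$ contains no non-periodic tip.\qquad
\textbf{Case B:} $\cP$ contains a non-periodic tip.
\end{center}

We use the following three theorems.
\begin{itemize}
\item \emph{McMullen} \cite[Theorem 8.1]{Mc}. The postcritical set of an infinitely renormalisable quadratic polynomial contains no periodic point.
\item \emph{Dudko--Lyubich} \cite[Theorem 1.2]{DL}. A quadratic polynomial with an irrationally neutral fixed point maps some compact set containing its critical point homeomorphically onto itself.
\item \emph{Yoccoz} \cite{Hu,Mi1}. Let $c\in\cM$, with all cycles of $P_c$ in $\C$ repelling and $P_c$ at most finitely renormalisable. Then the Julia set is locally connected, hence a dendrite. Let $\cA$ be the union of the cycles of the $\alpha$-fixed points of $P_c$ and of its simple renormalisations. Form the puzzle from an equipotential and the rays landing on $\cA$. Then the maximal diameter of a piece of depth $n$ tends to $0$.
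\end{itemize}
The last statement is the usual one applied level by level. At each level a nest of pieces shrinks to a point or to a preimage of the next small Julia set, and at the last level only points occur.

\begin{lemma}\label{caseB}
In Case B we have $X\subset\cP$, Yoccoz's theorem applies to $P_c$, and $X\cap\cA=\emptyset$.
\end{lemma}

\begin{proof}
Forward invariance gives $X\subset\cP$, so $P_c$ is not infinitely renormalisable. If there were an attracting or parabolic cycle, every point of $\cP\cap\partial\Lambda$ would be periodic, contrary to Case B.

Suppose there is an irrationally neutral cycle, of period $m$. Then $X$ is repelling. By \cite{DH}, $P_c^m$ has a quadratic-like restriction $g$ about $0$ that is hybrid conjugate to a polynomial with an irrationally neutral fixed point. So $g$ is injective on the closure $\cP_g$ of its critical orbit. The set $\cP_g$ contains a point $a\in X$; let $g^k(a)=a$. By injectivity and compactness, for every small linearisation disc $D$ about $a$,
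\[
z\in\cP_g,\quad g^k(z)\in D\quad\Longrightarrow\quad z\in D .
\]
The critical orbit enters $D$, so one of its first $k$ points lies in $D$. Since $D$ is arbitrarily small, the critical orbit lands on $a$. This is incompatible with a neutral cycle.

Finally, $X$ has combinatorial rotation number zero by Lemma~\ref{tips}(a), whereas the cycles in $\cA$ do not.
\end{proof}

A \emph{symmetry} is a univalent map on a bounded domain which is a finite, possibly empty, composition of injective restrictions of $F$ and their inverses. It preserves $\Lambda$, $N$, $|y|$ and $\sigma_t$. If its domain contains $\ov K$, it maps the cluster $K$ onto a cluster and preserves $w$ there up to sign.

A family of clusters is \emph{finitely modelled} if there are finitely many \emph{models} $(K^i,B^i)$, each consisting of a cluster and a connected neighbourhood of its closure, such that every member is $K=g_K(K^i)$ for some $i$ and some symmetry $g_K$ defined on $B^i$. We write $B_K=g_K(B^i)$. Given $\theta>0$, Koebe's theorem lets us shrink the $B^i$ so that every $B_K$ lies within distance $\theta d_K$ of $K$. We call this \emph{shrinking the models}.

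\begin{lemma}\label{geomA}
In Case A the family of all clusters is finitely modelled, in such a way that:
\begin{itemize}
\item $K$ contains a disc of radius $d_K/C$, and $\diam B_K\le Cd_K$;
\item $\dist(a_0,B_K)\ge d_K/C$ for $K\neq K_0$;
\item $\int|z-a|^2dx\,dy\le Cd_K^2$ on each half-strip of $K$, where $a$ is its tip.
\end{itemize}
\end{lemma}

\begin{proof}
Here every cluster is a single strip. We use the terminal strips as models. If a terminal strip is the image of another strip, it is not main, and its closure lies in $U_\pm\setminus(\cP\cup X\cup JX)$. Choose a Jordan neighbourhood of its closure inside this set. All inverse branches of all iterates of $F$ are univalent there, and they omit $a_0$. For the other terminal strips only the identity is needed. We take any bounded connected neighbourhood of the closure, omitting $a_0$ unless the strip is $K_0$.

Let the $B^i$ be compactly contained in these neighbourhoods. The integrals are finite on the models because $|z-a|=O(1/|x|)$. All the bounds now follow from Koebe's theorem.
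\end{proof}

\begin{lemma}\label{null}
In both cases, for each $\eps>0$ only finitely many clusters have $d_K>\eps$.
\end{lemma}

\begin{proof}
In Case A we have $\sum d_K^2\le C\area N$. In Case B, an $n$-th preimage of a terminal strip has size $O(2^{-n})$ in the B\"ottcher coordinate of $P_c$. The inverse B\"ottcher map extends continuously to the circle, by local connectivity.
\end{proof}

\begin{lemma}\label{conical}
In Case B, let $z\in\Lambda_-$ not be a tip. There are times $n_k$, a point $z_*=\lim F^{n_k}(z)$, and a domain $D\subset U_-$ containing the block of $z_*$, with the following property. The components $D^k\ni z$ of $F^{-n_k}(D)$ shrink to $z$, and the maps $F^{n_k}:D^k\to D$ have bounded degree.
\end{lemma}

\begin{proof}
The statement is topological, so we identify $F$ with $P_c$. We take the puzzle inside $U_-$, and write $W_n(z)$ for the open piece of depth $n$ containing $z$. At first we only require $z_*\in D$.

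Suppose $0\notin\omega(z)$. From some time $n_0$ on, the orbit of $z$ stays at distance at least $\eps>0$ from $c$. Take $z_*\in\omega(z)$, and a depth at which all pieces have diameter less than $\eps/2$. The union of the closed pieces of this depth that contain $z_*$ is a neighbourhood of $z_*$. Let $D$ be a disc about $z_*$ inside it. Pull the union back along the orbit of $z$. Inductively, each pullback is a union of closed pieces with a common point, so it lies in a disc omitting $c$. Hence the pullbacks are univalent back to time $n_0$, and they shrink. The last $n_0$ steps have bounded degree.

Suppose $0\in\omega(z)$. Then $a_0\in\omega(z)$. The orbits of $z$, $0$ and $a_0$ avoid $\cA$, by Lemma~\ref{caseB}. Fix $r$ with $W_r(0)\Subset W_0(0)$. For each $n$ we compose three maps.
\begin{enumerate}
\item Let $m$ be the first entry time of $z$ into $W_{nq}(a_0)$. The pieces $W_{nq+m-i}(F^iz)$, $0\le i<m$, are disjoint, since an inclusion between two of them would give an earlier entry. So $F^m:W_{nq+m}(z)\to W_{nq}(a_0)$ has degree at most $2$.
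\item The map $F^{nq}:W_{nq}(a_0)\to W_0(a_0)$ has bounded degree, because deep pieces about $X$ omit $0$.
\item Let $s$ be the first entry time of $z'=F^{m+nq}(z)$ into $W_r(0)$. For $i<s$, the piece $W_{s-i}(F^iz')$ can contain $0$ only if $s-i<r$. So $F^s:W_s(z')\to W_0(0)$ has degree at most $2^r$.
\end{enumerate}
Since $W_s(z')\subset W_0(a_0)$, the piece $W_{m+nq+s}(z)$ is mapped onto $D=W_0(0)$ with bounded degree, and $z$ is sent into $W_r(0)$. Let $n\to\infty$ and pass to a subsequence.

It remains to treat the possibility that $z_*$ is a tip. Shrinking $D$ and applying a fixed iterate, we may assume that $z_*=a_0$ and that $D$ is a linearisation disc. By Lemma~\ref{null}, there is a closed fundamental annulus for $F^q$ so close to $a_0$ that every block meeting it, other than $\ov{K_0}$, lies in $D$. Since $F^{n_k}(z)\neq a_0$, we can increase $n_k$ by multiples of $q$ until $F^{n_k}(z)$ first reaches this annulus. This increases neither the pullbacks nor the degrees. Any new limit point lies in $\Lambda_-\setminus\{a_0\}$, hence not in $\ov{K_0}$, so its block lies in $D$.
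\end{proof}

\section{Tame functions}

For $\vp\in\cD$ and a cluster $K$, put
\[
s_K(\vp)^2=(\osc_K\vp)^2+\int_K|\nabla\vp|^2+\sum\int|\vp-\vp(a)|^2\,dx\,dy .
\]
The sum is over the half-strips of $K$, and $a$ is the tip of the half-strip.

Let $(\eps_k)$ be a \emph{summable} sequence of non-negative numbers. A finitely modelled family $\cF$ has \emph{weights $(\eps_k)$ for $\vp$} if it has a partition into classes $\cF_k$ such that, for each $k$,
\[
\text{the sets }B_K\ (K\in\cF_k)\text{ are disjoint,}\qquad\text{and}\qquad\sum_{K\in\cF_k}s_K(\vp)^2\le\eps_k^2 .
\]
Shrinking the models preserves this property. A function $\vp\in\cD$ is \emph{tame} if it is locally Lipschitz in $\Omega$, and the clusters on which it is non-constant form a finitely modelled family that has weights for $\vp$.

\begin{lemma}\label{lipA}
In Case A, let $\vp\in\cD$ be $L$-Lipschitz. Let $\cF$ be a family of clusters of diameter at most $r$, all meeting one disc of radius $r$. Then $\cF$ has weights $CLrk^{-2}$ for $\vp$, with the models of Lemma~\ref{geomA}.
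\end{lemma}

\begin{proof}
Lemma~\ref{geomA} gives $s_K(\vp)\le CLd_K$. It also gives concentric discs $D'_K\subset K$ and $D_K\supset B_K$ whose radii are fixed multiples of $d_K$. List $\cF$ in order of non-increasing diameter. Put $K$ in $\cF_k$, where $k\ge1$ is the least index not used by an earlier $K'$ with $D_{K'}\cap D_K\ne\emptyset$. For $K\in\cF_k$ we then have $\sum_{K'\in\cF}1_{3D_{K'}}\ge k$ on $D_K$.

We use Bojarski's inequality \cite{Bo}, which follows by duality from the maximal theorem: dilating discs by a fixed factor increases the $L^4$ norm of the sum of their indicator functions by at most a fixed factor. The discs $D'_K$ are disjoint, so
\[
k^4\sum_{K\in\cF_k}\area D_K\le\int\Big(\sum_{K\in\cF}1_{3D_K}\Big)^4\le C\int\Big(\sum_{K\in\cF}1_{D'_K}\Big)^4\le Cr^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{tame}
Given two disjoint compact subsets of $\Ch$, there is a tame function with values in $[0,1]$ that equals $1$ on the first and $0$ on the second.
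\end{prop}

\begin{proof}
In Case A all smooth functions are tame, by Lemma~\ref{lipA}. Assume Case B.

If $\vp_1,\dots,\vp_m$ are tame and $\Phi$ is Lipschitz, then $\vp=\Phi(\vp_1,\dots,\vp_m)$ is tame. Indeed $s_K(\vp)\le C\max_is_K(\vp_i)$, and we give $K$ its model and class from an index attaining the maximum. By compactness it therefore suffices to show that tame functions separate points. Smooth functions that are locally constant near $\Lambda$ are tame. So, by symmetry, we need only separate the endpoints of an arc $I$ in the dendrite $\Lambda_-$.

\smallskip
\emph{Step 1: a self-similar Cantor set in $I$.}
A \emph{germ} is a class of arcs of $\Lambda_-$ that share an initial segment. There are finitely many germs based on $\cA$, and $F$ permutes them. For an arc $I'$, let $\cG(I')$ be the set of those that are forward images of germs of subarcs of $I'$. Since puzzle pieces shrink, every arc contains an iterated preimage of a point of $\cA$. So $\cG(I')\ne\emptyset$.

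Choose a subarc of $I$ for which $\cG$ is minimal. All its subarcs then have the same set $\cG$. Take $\mathfrak g$ in this set, based at $z_0$. A short representative $I_0$ of $\mathfrak g$ is a homeomorphic forward image of one of these subarcs. Since $\mathfrak g$ is periodic, $\mathfrak g\in\cG(I')$ for every subarc $I'\subset I_0$.

Let $G$ be the contracting local inverse at $z_0$ of an iterate of $F$ that fixes $\mathfrak g$. Shorten $I_0$ so that it lies in a linearisation disc and $G(I_0)\subset I_0$. In that disc choose a small disc $\widehat B\not\ni z_0$ and an arc $I_*\subset I_0\cap\widehat B$. We claim:
\begin{itemize}
\item[$(*)$] If $\mathfrak g\in\cG(I')$, there is a univalent inverse branch $g$ of an iterate of $F$ on $\widehat B$, with $g(I_*)\subset I'$ and $\diam g(\widehat B)$ as small as we wish.
\end{itemize}
Indeed, some $F^m$ maps a subarc of $I'$ homeomorphically onto an initial segment of $I_0$. For large $k$ that segment contains $G^k(I_*)$, and $G^k(\widehat B)$ is a simply connected domain in a small punctured neighbourhood of $z_0$. Compose $G^k$ with the appropriate branch of $F^{-m}$.

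By local connectivity, choose connected neighbourhoods $B\Subset B^+\Subset\widehat B$ of $I_*$ such that the arc of $\Lambda_-$ from any point of $\Lambda\cap B^+$ to $I_*$ lies in $\widehat B$. Apply $(*)$ to two disjoint subarcs of $I_*\setminus X$. This gives $g_1,g_2$ such that $g_i(I_*)\subset I_*$ and the sets $g_i(\widehat B)$ have disjoint closures in $B\setminus X$.

Let $\cC\subset I_*$ be the limit Cantor set of $g_1,g_2$. Each of its points returns to $\cC$ infinitely often under $F$, and $\cC\cap X=\emptyset$. So $\cC$ contains no tip. Finally apply $(*)$ to $I$, and conjugate the whole configuration by the resulting map. We keep the notation. Now $I_*\subset I$, the $g_i$ are symmetries, and $\cC$ still contains no tip.

\smallskip
\emph{Step 2: a Cantor function.}
Let $\mu$ be the $(\frac12,\frac12)$ self-similar measure on $\cC$, and let $o$ be an endpoint of $I_*$. Put $\xi(z)=\mu([o,z])$ on $\Lambda_-$, where $[o,z]$ is the arc in the dendrite, and put $\xi=0$ on $\Lambda_+$. Then $\xi$ is continuous, is locally constant on $\Lambda\setminus\cC$, and takes the values $0$ and $1$ at the endpoints of $I$.

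On $I_*$ we have $\xi\circ g_i=L_i\circ\xi$, where $L_i$ is affine with slope $\pm\frac12$. The same identity holds on $\Lambda\cap B^+$, because the arc from a point of this set to $I_*$, and its image under $g_i$, have $\mu$-measure zero.

Choose a smooth function $\vp^0$ on $\Ch\setminus\cC$ that equals the constant $\xi(z)$ near each $z\in\Lambda\setminus\cC$. Using cutoffs supported in the sets $g_i(B^+)$, interpolate between $\vp^0$ and $L_i\circ\vp^0\circ g_i^{-1}$. This gives a function $\vp^1$ with the same properties, equal to $L_i\circ\vp^0\circ g_i^{-1}$ on $g_i(B)$ and to $\vp^0$ near $\partial B$. Define $\vp=\vp^1$ outside $g_1(B)\cup g_2(B)$, and extend it by
\[
\vp\circ g_i=L_i\circ\vp\quad\text{on }B .
\]
Then $\vp$ is smooth off $\cC$ and locally constant near $\Lambda\setminus\cC$. For a word $\mathbf i$ of length $k$, its oscillation on $g_{\mathbf i}(B)$ is $O(2^{-k})$. So it extends continuously to $\cC$, and it equals $\xi$ on $\Lambda$.

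Fix a smooth function on $B$ that agrees with $\vp$ near $\partial B$. Replace $\vp$ on each $g_{\mathbf i}(B)$, $|\mathbf i|=k$, by the corresponding rescaled copy of this function. The resulting smooth functions converge uniformly to $\vp$, and their energies are at most $C\sum_j2^j4^{-j}$. Hence $\vp\in\cD$.

\smallskip
\emph{Step 3: $\vp$ is tame.}
Consider the clusters $K$ on which $\vp$ is non-constant and for which $\ov K$ lies in neither $g_1(B)$ nor $g_2(B)$. There are finitely many of them. Otherwise, by Lemma~\ref{null} and local finiteness, a sequence of them would shrink to a point of $\Lambda$ near which $\vp$ is not constant. Such a point is in $\cC\subset g_1(B)\cup g_2(B)$, a contradiction. Each of them has $s_K(\vp)<\infty$, since $\vp$ is constant near every tip.

Every other cluster on which $\vp$ is non-constant is $g_{\mathbf i}(K)$ for one of these $K$ with $\ov K\subset B$. We use $(K,B)$ as its model. For fixed $K$ and $k$, the $2^k$ clusters with $|\mathbf i|=k$ form one class. Their neighbourhoods $g_{\mathbf i}(B)$ are disjoint, and $s_{g_{\mathbf i}(K)}(\vp)=2^{-k}s_K(\vp)$. So this class has weight $2^{-k/2}s_K(\vp)$, and these weights are summable.
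\end{proof}

We also need uniform cutoff functions at $a_0$.

\begin{lemma}\label{cutoffs}
There are Jordan domains $D_1\Supset D_2\Supset\cdots$ shrinking to $a_0$, and functions $\vp_n\in\cD$ with values in $[0,1]$, equal to $1$ on $D_{n+1}$ and to $0$ off $D_n$, with the following properties.
\begin{itemize}
\item[(a)] $\cE(\vp_n)\le C$. The clusters $K\ne K_0$ on which $\vp_n$ is non-constant satisfy $B_K\subset D_n\setminus\ov{D_{n+1}}$. They have models and weights that do not depend on $n$.
\item[(b)] Put $b_n=n$ if $X$ is repelling, and $b_n=M^n$, for a suitable $M>1$, if $X$ is parabolic. Put $\beta_n=b_{n+1}-b_n$. On the end of $K_0$ at $a_0$, we have $\vp_n=1$ for $x\ge Cb_n$ and $|\nabla_w\vp_n|\le C/\beta_n$. The gradient vanishes there outside an $x$-interval of length $C\beta_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $X$ is repelling. Let $G$ be the contracting inverse of $F^q$ on a small linearisation disc $D_0$ about $a_0$. Take a tame $\vp$ with values in $[0,1]$, equal to $1$ near $a_0$, and with very small support. By Lemma~\ref{null}, the clusters $K\ne K_0$ on which it is non-constant lie in a compact subset of $D_0\setminus\{a_0\}$. After shrinking the models, so do the sets $B_K$. For a large $m$, put $D_n=G^{mn}(D_0)$ and $\vp_n=\vp\circ G^{-mn}$, extended by zero. Both claims hold because $G$ is a symmetry that acts on the end of $K_0$ as a translation.

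Suppose $X$ is parabolic. Then we are in Case A. Let $D_n=D(a_0,M^{-n})$ and $r_n=M^{-n-1/2}$. Let $\vp_n$ be the radial $1/r_n$-Lipschitz function equal to $1$ on $D(a_0,r_n)$ and to $0$ off $D(a_0,2r_n)$. If it is non-constant on $K\neq K_0$, then Lemma~\ref{geomA} gives
\[
d_K\le Cr_n,\qquad B_K\subset\{r_n/C<|z-a_0|<Cr_n\},
\]
with $C$ independent of $M$. For large $M$, (a) follows from Lemma~\ref{lipA}, and (b) from \eqref{parab}.
\end{proof}

\section{Flattening}

Let $\chi(y)$ equal $1$ for $|y|\le1$ and $2-|y|$ for $1\le|y|\le2$. Let $\chi_K$ equal $\chi(y)$ on $K$ and $0$ elsewhere. Adding $\chi_K\cdot(c_K-\vp)$ to $\vp$, where $c_K$ is a constant, makes it constant on $Y_K$. In general this creates jumps at the tips of $K$. We now show how to cancel them.

Fix a finite set of models. For each tip $a$ of a model $K^i$, choose a map $\kappa_a$, of the form $F^m$ or $F^m\circ J$, that sends $a$ to $a_0$. Let $D$ be a small disc about $a_0$, and restrict $\kappa_a$ to the component of $\kappa_a^{-1}(D)$ containing $a$. We take $D$ so small that, for each model, these components are disjoint subsets of $B^i$, and each $\kappa_a$ is a proper map onto $D$, unbranched off $a$. Its degree is the number of ends at $a$.

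Transport these \emph{charts} to $K=g_K(K^i)$ by $g_K$. If $v$ has compact support in $D$, we extend $v\circ\kappa_a$ by zero to the sphere. This extension is flat if $v$ is flat, because it is locally constant on $Y$.

The \emph{standard jump} is the function $e$ equal to $\chi(y)\eta(x)$ on $K_0$ and to $0$ elsewhere. Here $\eta$ is $0$ for $x\le x_1$, is $1$ for $x\ge x_1+1$, and is linear in between. We take $x_1$ large, so that $e$ has compact support in $D$.

Let $\vp\in\cD$. Let $\cF$ be a family with the given models and with weights $(\eps_k)$ for $\vp$, and write $|\eps|=\sum\eps_k$. For $K\in\cF$ let $c_K$ be the value of $\vp$ at one of the tips of $K$. Define a linear operator on bounded functions with compact support in $D$ by
\[
Tv=\sum_{K\in\cF}\ \sum_{a\text{ tip of }K}(c_K-\vp(a))\;v\circ\kappa_a .
\]

\begin{lemma}\label{T}
\begin{itemize}
\item[(a)] $Tv$ vanishes outside $\bigcup_{K\in\cF}B_K$, and $\sup|Tv|\le|\eps|\sup|v|$. If $v$ is flat, so is $Tv$. If $v\in\cD$, then $Tv\in\cD$ and $\|Tv\|\le2|\eps|\,\|v\|$.
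\item[(b)] The function $\rho=\sum_{K\in\cF}\chi_K\cdot(c_K-\vp)-Te$ belongs to $\cD$, and $\|\rho\|\le C|\eps|$. The constant depends only on the models, the charts and $e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|c_K-\vp(a)|\le s_K(\vp)$. Within one class $\cF_k$ the terms have disjoint supports. Composition with $\kappa_a$ multiplies energy by $\deg\kappa_a$, and a cluster has at most four ends. So the sum over $\cF_k$ converges uniformly and is bounded by $\eps_k\sup|v|$. If $v\in\cD$, it converges in $\cD$ and has energy at most $4\eps_k^2\cE(v)$. Now sum over $k$.

(b) Write $\rho=\sum\rho_K$ by grouping the terms that belong to $K$. The function $e\circ\kappa_a$ vanishes outside the ends at $a$. On each of them it equals $\chi\tilde\eta$, where $\tilde\eta$ is a translate of $\eta(\pm x)$ that depends only on the model. So $\rho_K$ vanishes off $K$, and on a half-strip with tip $a$,
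\[
\rho_K=\chi\cdot\big[(\vp(a)-\vp)+(c_K-\vp(a))(1-\tilde\eta)\big].
\]
The bracket tends to $0$ at $a$. Its supremum, its $L^2(dx\,dy)$ norm and the $L^2$ norm of its gradient are all at most $Cs_K(\vp)$. Thus $\rho_K$ is continuous on $\Ch$, is locally $W^{1,2}$ off finitely many points, and has finite energy. Hence $\rho_K\in\cD$ and $\|\rho_K\|\le Cs_K(\vp)$. The supports are disjoint and $\sum s_K(\vp)^2\le|\eps|^2$, which gives the claim.
\end{proof}

\begin{prop}\label{psi}
For every disc $D$ about $a_0$ there are a standard jump $e$ and a flat function $\Psi$, both with compact support in $D$, such that $\Psi-e\in\cD$.
\end{prop}

\begin{proof}
Use the models of Lemma~\ref{cutoffs}, and shrink $D$ so that their charts are defined. Choose $m$ with $D_m\Subset D$, and put
\[
\vp=\frac1L\sum_{n=m}^{m+L-1}\vp_n .
\]
Let $\cF$ be the family of clusters $K\ne K_0$ on which one of these $\vp_n$ is non-constant. The sets $B_K$ belonging to different $n$ lie in disjoint annuli. So we may merge the $k$-th classes for all $n$. If $(\eps_k)$ are the weights in Lemma~\ref{cutoffs}, then $\cF$ has weights $(\eps_k/\sqrt L)$ for $\vp$.

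Choose $L$ with $2\sum\eps_k<\sqrt L$. By Lemma~\ref{T}(a), $T$ preserves the space of bounded functions vanishing off $D_m$. It is a strict contraction of this space in the supremum norm, and of its intersection with $\cD$ in the norm of $\cD$. Take $e$ supported in $D_m$, and set
\[
\Psi_0=\chi_{K_0}\vp-\vp-\sum_{K\in\cF}\chi_K\cdot(c_K-\vp).
\]
This function vanishes off $D_m$. It is flat: it equals $0$ on $Y_{K_0}$, equals $-c_K$ on $Y_K$ for $K\in\cF$, and equals the constant $-\vp$ on every other cluster. Moreover
\[
v:=\Psi_0-e+Te=(\chi_{K_0}\vp-e)-\vp-\rho
\]
belongs to $\cD$. This follows from Lemma~\ref{T}(b) and the fact that $\chi_{K_0}\vp-e$ vanishes near both tips of $K_0$.

Now $\Psi=\sum_{j\ge0}T^j\Psi_0$ converges uniformly, so it is flat. By telescoping, $\Psi-e=\sum_{j\ge0}T^jv$, and this series converges in $\cD$.
\end{proof}

\begin{cor}\label{correct}
Let $\vp\in\cD$, and let $\cF$ be a finitely modelled family with weights $(\eps_k)$ for $\vp$. There is $\psi\in\cD$, vanishing outside $\bigcup_{K\in\cF}B_K$, such that:
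\begin{itemize}
\item $\vp+\psi$ is constant on $Y_K$ for $K\in\cF$;
\item $\psi$ is constant on $Y_K$ for $K\notin\cF$;
\item $\|\psi\|\le C\sum\eps_k$, where $C$ depends only on the models.
\end{itemize}
\end{cor}

\begin{proof}
Choose charts over a disc $D$ for these models, and take $e$ and $\Psi$ from Proposition~\ref{psi}. With the operator $T$ of $(\vp,\cF)$, put
\[
\psi=\sum_{K\in\cF}\chi_K\cdot(c_K-\vp)-T\Psi=\rho-T(\Psi-e).
\]
The second expression shows that $\psi\in\cD$ and gives the bound. The first gives the required constancy on each component of $Y$, since $T\Psi$ is flat. For two strips with a common tip, the two constants agree by continuity.
\end{proof}

\begin{cor}\label{separate}
For every block $S$ and every neighbourhood $O$ of $S$, there is a flat $u\in\cD$ that equals $1$ near $S$ and has compact support in $O$.
\end{cor}

\begin{proof}
By Proposition~\ref{tame}, take a tame $\vp$ equal to $1$ near $S$ and supported very close to $S$. By Lemma~\ref{null}, the clusters on which it is non-constant lie in a compact subset of $O\setminus S$. After shrinking the models, so do the sets $B_K$. Apply Corollary~\ref{correct} and put $u=\vp+\psi$.
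\end{proof}

\section{Equicontinuity and fibres}

Let $[z]=R_K$ if $z$ lies in some $R_K$, and let $[z]=\{z\}$ otherwise. Call $u\in\cD$ \emph{admissible} if it is locally constant on $\{|y|<\eps\}\subset N$ for some $\eps>0$. In that case $\cE_t(u)=\cE_1(u)$ for $t$ close to $1$.

\begin{prop}\label{capacity}
For every $z$ and every neighbourhood $O$ of $[z]$, there are admissible functions $u$, equal to $1$ near $[z]$ and supported in $O$, with $\cE_1(u)$ arbitrarily small.
\end{prop}

\begin{proof}
\emph{Points of $\Omega\setminus R$.} The structure $\sigma_1$ has bounded dilatation near $z$, so the usual logarithmic cutoffs work.

\smallskip
\emph{Points of $\Lambda$ that are not tips.} It suffices to find flat functions in $\cD$ that equal $1$ near $z$, have bounded energy, and have arbitrarily small support. For we can choose $L$ of them, each supported where the previous ones equal $1$, and their average has energy $O(1/L)$.

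In Case B we may assume $z\in\Lambda_-$ and use Lemma~\ref{conical}. Take $u$ from Corollary~\ref{separate}, equal to $1$ near $z_*$ and supported in $D$. The functions $u\circ F^{n_k}$ on $D^k$, extended by zero, are as required for large $k$.

In Case A, apply Corollary~\ref{separate} to each model $(K^i,B^i)$ of Lemma~\ref{geomA}, and transport the result by $g_K$. We get flat functions of bounded energy supported in the sets $B_K$. By Koebe's theorem they equal $1$ within distance $\theta d_K$ of $K$, for some fixed $\theta>0$. If $\dist(z,K)<\theta d_K$ for infinitely many $K$, we are done.

Otherwise $\dist(z,K)\ge\theta d_K$ for all $K$ that come close enough to $z$. Shrink the models so that $B_K$ lies within $\theta d_K/2$ of $K$. For small $r$, let $\vp$ be the radial $1/r$-Lipschitz function equal to $1$ on $D(z,r)$ and to $0$ off $D(z,2r)$. If $\vp$ is non-constant on $K$, then $d_K\le2r/\theta$ and $B_K\subset D(z,Cr)\setminus D(z,r/C)$. Lemma~\ref{lipA} and Corollary~\ref{correct} give a flat function $\vp+\psi$ as required.

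\smallskip
\emph{The arcs $R_K$.} Apply Corollary~\ref{correct} to $\vp_n$ and the family in Lemma~\ref{cutoffs}(a). The correction is constant on $Y_{K_0}$ and vanishes off $D_n$, so it is zero on $Y_{K_0}$. Truncate the corrected function to $[0,1]$ and call it $u_n$. Then $\cE(u_n)\le C$, $u_n=1$ on $D_{n+1}$, and $u_n=0$ off $D_n$. Also $u_n=\vp_n$ on $Y_{K_0}$, and $u_n$ is constant on every other component of $Y$.

Fix $K$ and charts $\kappa_a$ at its tips. On $Y_K$ let $H=\int_{|y|}^1\lambda_1$. Let $k_n$ be $(H-b_n)/\beta_n$ truncated to $[0,1]$ on $Y_K$, and $0$ elsewhere. For large $n$ put
\[
v_n=\max\Big\{k_n,\ \max_{a\text{ tip of }K}u_n\circ\kappa_a\Big\}.
\]
Since $H\to\infty$ as $y\to0$, this function equals $1$ near $R_K$, tips included. It belongs to $\cD$, is admissible, and is locally constant on $Y\setminus Y_K$. The supports shrink to $R_K$, and $v_n=1$ wherever $v_{n+1}>0$.

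The energy of $v_n$ off $Y_K$ is bounded. On $Y_K$, the inequality $v_n<1$ implies $H<b_{n+1}$ and $|x|\le Cb_n$. By Lemma~\ref{cutoffs}(b), the functions $u_n\circ\kappa_a$ contribute to $\cE_1(v_n)$ on $Y_K$ at most
\[
C\beta_n\cdot\beta_n^{-2}\int_{H<b_{n+1}}(\lambda_1+\lambda_1^{-1})\,dy\le Cb_{n+1}/\beta_n .
\]
The function $k_n$ contributes at most
\[
Cb_n\beta_n^{-2}\int_{b_n<H<b_{n+1}}\lambda_1\,dy\le Cb_n/\beta_n .
\]
Hence $\cE_1(v_n)\le Cn$. Almost everywhere, at most one of the gradients $\nabla v_n$ is non-zero. So the average of $v_m,\dots,v_{m'}$ with weights proportional to $1/n$ has $\cE_1$-energy at most $C\big/\sum_{n=m}^{m'}n^{-1}$. This tends to $0$ as $m'\to\infty$.
\end{proof}

Recall that a uniform limit of homeomorphisms of the sphere is surjective and \emph{monotone}: preimages of connected sets are connected.

\begin{prop}\label{fibres}
Every sequence $t_n\to1$ has a subsequence along which $h_{t_n}$ converges uniformly. The fibres of any limit $h$ are exactly the sets $[z]$. Moreover $h$ is conformal for $\sigma_1$ on $\Omega\setminus R$ and on the interior of $\Lambda$.
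\end{prop}

\begin{proof}
We use a standard capacity estimate. If two continua have spherical diameter at least $d$, then a function in $\cD$ that equals $1$ on one and $0$ on the other has energy bounded below by a positive function of $d$.

Given $z$, choose a continuum that is disjoint from $[z]$ and contains two of the normalised points. Its images under $h_t$ have diameter bounded below. Let $O$ be its complement, and apply the estimate to $u\circ h_t^{-1}$, with $u$ from Proposition~\ref{capacity}. We find that for each $d>0$ some neighbourhood of $[z]$ has image of diameter less than $d$, for all $t$ close to $1$. So $(h_{t_n})$ is equicontinuous, and every limit $h$ is constant on each $[z]$. By Hurwitz's theorem, on each component of $\Omega\setminus R$ or of the interior of $\Lambda$, the map $h$ is either constant or injective and $\sigma_1$-conformal.

Let $E=h^{-1}(\zeta)$ be a fibre with more than one point. It is a continuum, and it is not the whole sphere. We claim that every flat $u\in\cD$ is constant on $\partial E$. If not, there are discs $B,B'$ centred on $\partial E$ with $\sup_Bu<\inf_{B'}u$. The map $h$ is constant on neither disc. So $h_{t_n}(B)$ and $h_{t_n}(B')$ both meet every circle about $\zeta$ with radius in $[r_n,r_0]$, where $r_0>0$ and $r_n\to0$. Integrating over these circles gives $\cE(u\circ h_{t_n}^{-1})\to\infty$. But this energy equals $\cE(u)$, which proves the claim.

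By Corollary~\ref{separate}, $\partial E$ lies in one block. Since $\partial E$ has more than one point, this block is some $\ov K$. Bump functions supported in $\Omega\setminus Y$ are flat, so in fact $\partial E\subset\ov{Y_K}$.

The connected set $\Ch\setminus\ov{Y_K}$ therefore lies in $E$ or is disjoint from $E$. It meets every component of $\Omega\setminus R$. If it lay in $E$, then $h$ would equal $\zeta$ on all these components, and hence everywhere. So $E\subset\ov{Y_K}$.

Suppose the continuum $E$ contained a point outside $R_K$. Then $h$ would be non-injective, hence constant, on the component of $\Omega\setminus R$ containing that point. This contradicts $E\subset\ov{Y_K}$. Thus $E=R_K$.
\end{proof}

\section{Uniqueness of the limit}

The set $h(\partial\Lambda)$ is not known to have zero area in general, so conformality off this set is not enough. We use the following criterion.

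\begin{lemma}\label{removable}
Let $\Theta_n$ and $\Theta$ be orientation-preserving homeomorphisms of $\C$, with $\Theta_n\to\Theta$ locally uniformly. For each $n$ let $(Z_{n,j})_j$ be a countable family of compact sets, with union $Z_n$. Suppose that $\Theta_n$ is quasiconformal on an open set containing $\C\setminus Z_n$, that $\bar\partial\Theta_n=0$ almost everywhere off $Z_n$, and that
\[
\sum_j\diam Z_{n,j}\cdot\diam\Theta_n(Z_{n,j})\longrightarrow0 .
\]
Then $\Theta$ is conformal.
\end{lemma}

\begin{proof}
Let $\rho_n=|\partial\Theta_n|$ off $Z_n$, and $\rho_n=0$ on $Z_n$. For closed discs $B$ we have $\int_B\rho_n^2\le\area\Theta_n(B)$. So a subsequence converges weakly in $L^2_{\rm loc}$ to some $\rho$ with $\int_B\rho^2\le\area\Theta(B)$.

Fix a unit vector $\nu$ and $s>0$, and let $I_z=[z,z+s\nu]$. The distance between two points of the continuum $\Theta_n(I_z)$ is at most its one-dimensional Hausdorff content. By absolute continuity on lines, for almost every $z$,
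\[
|\Theta_n(z+s\nu)-\Theta_n(z)|\le\int_{I_z}\rho_n+\sum_{j:\,Z_{n,j}\cap I_z\neq\emptyset}\diam\Theta_n(Z_{n,j}).
\]
In a bounded region, the set of $z$ for which $I_z$ meets $Z_{n,j}$ has area at most $C\diam Z_{n,j}$. So the last sum tends to $0$ in $L^1_{\rm loc}$. In the limit, $|\Theta(z+s\nu)-\Theta(z)|\le\int_{I_z}\rho$ for almost every $z$.

It follows that $\Theta\in W^{1,2}_{\rm loc}$, and that the operator norm of $D\Theta$ is at most $\rho$ almost everywhere. By the Gehring--Lehto theorem $\Theta$ is differentiable almost everywhere. Differentiating the area inequality then gives $\rho^2\le\det D\Theta$. Hence $\bar\partial\Theta=0$ almost everywhere, and Weyl's lemma applies.
\end{proof}

\begin{prop}\label{unique}
The maps $h_t$ converge uniformly as $t\to1$.
\end{prop}

\begin{proof}
Let $h=\lim h_{t_n}$ and $h'=\lim h_{t'_n}$ be two limits. They have the same fibres, so $h'=\Theta\circ h$ for a homeomorphism $\Theta$. It is the uniform limit of $\Theta_n=h_{t'_n}\circ h_{t_n}^{-1}$, it fixes the three normalised points, and it is conformal off $h(\Lambda)$. It suffices to show that $\Theta$ is conformal.

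\smallskip
\emph{Case A.} Choose $y_n\to0$ with $\lambda_{t_n}=\lambda_{t'_n}$ on $[y_n,1]$. Let $Z_{n,K}$ be the image under $h_{t_n}$ of the closure of $K\cap\{|y|\le y_n\}$. The map $\Theta_n$ is quasiconformal, and $\bar\partial\Theta_n=0$ almost everywhere off these sets.

For a model $(K^i,B^i)$ of Lemma~\ref{geomA}, the sets $Z_{n,K^i}$ shrink to the point $h(R_{K^i})$. Choose a disc $\Delta$ about this point with $h^{-1}(\ov{2\Delta})\subset B^i$, and a closed disc $\Delta'\subset\Delta\cap h(K^i\setminus R)$. For large $n$ we have $2\Delta\subset h_{t_n}(B^i)$ and $\Delta'\subset h_{t_n}(K^i)$. The maps $h_{t_n}g_Kh_{t_n}^{-1}$ are then univalent on $2\Delta$. Koebe's theorem gives
\[
(\diam Z_{n,K})^2\le C(\diam Z_{n,K^i})^2\,\area h_{t_n}(K),
\]
with $C$ independent of $n$ and $K$. The sets $h_{t_n}(N)$ are uniformly bounded, because $h^{-1}(\infty)=\{\infty\}$. Therefore $\sum_K(\diam Z_{n,K})^2\to0$. The same argument for $h'$ gives $\sum_K(\diam\Theta_n(Z_{n,K}))^2\to0$. By the Cauchy--Schwarz inequality, Lemma~\ref{removable} applies.

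\smallskip
\emph{Case B.} Here $\Omega\setminus R$ is dense, so $h(\Lambda)$ is nowhere dense. Let $z\in\Lambda$ not be a tip. We claim that there are a constant $M=M(z)$ and arbitrarily small discs $\Delta_k$ centred at $h(z)$ such that
\begin{equation}\label{round}
(\diam\Theta(\Delta_k))^2\le M\area\Theta(\Delta_k),\qquad
\area\Delta_k\le M\area(\Delta_k\setminus h(\Lambda)).
\end{equation}

We may assume $z\in\Lambda_-$ and use Lemma~\ref{conical}. Take a disc $\Delta$ about $h(z_*)$ with $h^{-1}(\ov\Delta)\subset D$. By monotonicity $h^{-1}(\Delta)$ is a simply connected domain. Hence so is its pullback $E_k\ni z$ under $F^{n_k}$, for large $k$. The set $E_k$ is a union of fibres of $h$, and $F^{n_k}$ maps each of them into a fibre. So $h(E_k)$ is a simply connected domain, and $F^{n_k}$ induces a proper map $G_k:h(E_k)\to\Delta$ of bounded degree. This map is holomorphic, being the limit of $h_{t_n}F^{n_k}h_{t_n}^{-1}$. In the same way we get $G'_k:h'(E_k)\to\Theta(\Delta)$, and $G'_k\Theta=\Theta G_k$.

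Let $\psi_k:\DD\to h(E_k)$ and $\tilde\psi_k:\DD\to h'(E_k)$ be Riemann maps sending $0$ to $h(z)$ and $h'(z)$. Up to fixed coordinates on their ranges, $G_k\psi_k$ and $G'_k\tilde\psi_k$ are Blaschke products of bounded degree, and their values at $0$ converge to interior points. Along a subsequence they therefore converge locally uniformly to non-constant maps $b$ and $\tilde b$. The homeomorphisms $\vartheta_k=\tilde\psi_k^{-1}\Theta\psi_k$ fix $0$ and satisfy
\[
(G'_k\tilde\psi_k)\circ\vartheta_k=\Theta\circ(G_k\psi_k).
\]

Write $\DD_s=D(0,s)$. Choose $s'<1$ with $\tilde b\neq\tilde b(0)$ on $\partial\DD_{s'}$. Then choose $s$ so small that $\Theta b(\ov{\DD_s})$ misses $\tilde b(\partial\DD_{s'})$. The displayed identity gives $\vartheta_k(\DD_s)\subset\DD_{s'}$ for large $k$. For each small $s_1$ we have $b\ne b(0)$ on $\partial\DD_{s_1}$. The same identity then keeps $\vartheta_k(\partial\DD_{s_1})$ away from $0$, so $\vartheta_k(\DD_{s_1})$ contains a fixed disc about $0$.

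By Koebe's theorem there are a fixed small $s_1$ and discs $\Delta_k$ centred at $h(z)$ with $\psi_k(\DD_{s_1})\subset\Delta_k\subset\psi_k(\DD_s)$. They shrink, because $E_k\subset D^k$. Koebe's theorem for $\tilde\psi_k$ gives the first inequality in \eqref{round}. For the second, choose a closed disc in $\DD_{s_1}$ whose image under $b$ misses $h(\Lambda)$. Its image under $\psi_k$ misses $h(\Lambda)$ for large $k$, and has area comparable to that of $\Delta_k$. This proves the claim.

There are only countably many tips. So \eqref{round} and the Lebesgue density theorem show that $h(\Lambda)$ has zero area. Fix $\eps>0$. For each integer $M\ge1$ choose an open set $O_M\supset h(\Lambda)$ of area at most $\eps^24^{-M}/M$, inside a fixed bounded set. By Besicovitch's theorem, the points at which \eqref{round} holds with constant $M$ are covered by countably many such discs $\Delta\subset O_M$ with bounded overlap. For these discs,
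\[
\sum\diam\Delta\cdot\diam\Theta(\Delta)\le C(\area O_M)^{1/2}\Big(M\sum\area\Theta(\Delta)\Big)^{1/2}\le C\eps2^{-M}.
\]
Take the closures of these discs for all $M$, and add the images of the tips as one-point sets. This covers $h(\Lambda)$, with total sum at most $C\eps$. Letting $\eps\to0$, we apply Lemma~\ref{removable} to the constant sequence $\Theta$.
\end{proof}

\section{Proof of the Theorem}\label{sec:end}

Let $c\notin\cM_{1-p/q}$. By Propositions~\ref{fibres} and~\ref{unique}, $h_t$ converges uniformly to a map $h$ that is conformal on the interior of $\Lambda$. Its non-trivial fibres are the arcs $R_K$. Their union is the grand orbit of the closed arc $\gamma_{p/q}$. They are the components of this union, because its image under $h$ is countable.

\smallskip
\emph{The correspondences converge.} By the invariance of $\sigma_t$ we have $f_t=J_t\circ\Cov_0^{Q_t}$. Here $J_t=h_tJh_t^{-1}$ is a M\"obius involution, and $Q_t$ is the monic cubic with critical points $h_t(\pm1)$ and $Q_t(0)=0$. So $Q_t$ converges to a monic cubic $Q_1$. The map $h$ is injective on the $J$-invariant set $\Omega\setminus R$. Evaluating at three points shows that $J_t$ converges to a M\"obius involution $J_1$ with $J_1h=hJ$. Thus $f_t\to f_1=J_1\circ\Cov_0^{Q_1}$.

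The graph of $f_1$ is the limit of the graphs of $f_t$, so it is the image of the graph of $f$ under $h\times h$. Hence $h$ induces a topological conjugacy from the collapsed correspondence to $f_1$.

We have $J_1\infty=h(J\infty)\ne\infty$. After an affine change of coordinate we may therefore take $Q_1(Z)=Z^3-3kZ$, with $J_1$ fixing $1$ and some $a\in\C\setminus\{1\}$. The substitution $Z=(az+1)/(z+1)$ turns $J_1$ into $z\mapsto-z$, and turns $f_1$ into \eqref{family}.

\smallskip
\emph{The limit is a mating.} The principal components are the images under $h$ of the $q$ components of $\Omega\setminus R$ that adjoin the main arcs. Each of these components is simply connected and contains no fold point of $\DD\to\DD/\Gamma_1$. So it is the universal orbifold cover of $\Sigma\setminus\delta$, and its stabiliser is the deck group $C_2*C_3$ \cite[\S3.2]{BH}. These facts concern only $f|_\Omega$, which does not depend on $c$.

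Since $\int_0^1\lambda_1=\infty$, the orbifold $(\Sigma\setminus\delta,\sigma_1)$ is a sphere with one puncture and two cone points, of orders $2$ and $3$. It is therefore conformally the modular orbifold $\mathbb H/PSL_2(\Z)$. The map $h$ is conformal for $\sigma_1$ on $\Omega\setminus R$. So the stabiliser of each principal component of $f_1$ acts as $PSL_2(\Z)$ acts on $\mathbb H$, and $f_1$ is a mating of $P_c$ with $r_{p/2q}$.

\smallskip
\emph{The limb must be excluded.} Let $c\in\cM_{1-p/q}$, so that $q\ge2$. By Lemma~\ref{tips} and the symmetry $J$, the $q$ main arcs have the same two endpoints. Two of them form a Jordan curve with points of $\Omega\setminus R$ on both sides. In a convergent pinching deformation, the fibre containing this curve would separate the sphere. This is impossible for a monotone map of the sphere onto itself. \qed

\end{document}
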